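\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\setD{\mathcal{D}}
\newcommand\setDr{\bar{\mathcal{D}}}
\newcommand\setE{\mathcal{E}}
\newcommand\eps{\epsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\Sym{\R^{n\times n}_{\mathrm{sym}}}
\newcommand\weakto{\rightharpoonup}

\begin{document}

\title[Data relaxation of the two-well problem]
{A short proof of the Data relaxation of the two-well problem in elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conti, M\"uller and Ortiz that
identifies the Data relaxation of the geometrically linear two-well problem.
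The proof covers every dimension, compatible and incompatible wells, and mixed
boundary conditions. In suitable coordinates the relaxed material data set is
the graph of a completed relay, and is described by two inequalities with the
same quadratic part. Its closedness therefore reduces to a single estimate.
Recovery sequences are obtained by projecting a laminate orthogonally onto the
constraint set. Besides elementary functional analysis, we use only the theorems
of Korn, Rellich and Plancherel.
\end{abstract}

\maketitle

\section{Introduction}

The equations of elasticity are of two kinds. Compatibility and equilibrium are
linear and hold for every material, whereas the relation between strain and
stress has to be measured. The {\sl Data-Driven} formulation of Kirchdoerfer and
Ortiz \cite{KO16} keeps the two apart. The first kind defines a {\sl constraint
set} $\setE$ in the space of strain-stress fields, the measurements define a
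{\sl material data set} $\setD$, and one seeks $y\in\setD$ and $z\in\setE$ at
minimal distance.

If the material has several phases, minimizing sequences may oscillate. The
fields $y_k$ and $z_k$ then converge only weakly, even when their difference
converges strongly. Conti, M\"uller and Ortiz \cite{CMO18} called this {\sl Data
convergence}, and called the closure of $\setD\times\setE$ in the corresponding
topology the {\sl Data relaxation}. Their main theorem computes it for two
linearly elastic phases with equal moduli. The result is $\setDr\times\setE$,
where $\setDr$ is explicit and contains a whole region between the two branches
of the stress-strain law.

The proof in \cite[Sect.~3.3]{CMO18} has two parts. Recovery sequences are built
from fourth-order tensor potentials for the stress, which are cut off in balls,
inserted at Lebesgue points and assembled by a Vitali covering. Closedness rests
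on a description of the wave cone within the span of the data, an extension
argument for quadratic forms, Tartar's theorem on compensated compactness, and a
family of separating quadratic functions indexed by the points to be excluded.

We show that these steps can be dispensed with. We work with two scalar
coordinates, a phase variable $\mu\in[-1,1]$ and a driving stress $t$, in which
the relaxed set reads
\begin{equation}\label{eq:intro}
    (1+\mu)(\kappa+t)\ge0,\qquad (1-\mu)(\kappa-t)\ge0,
\end{equation}
for a constant $\kappa$. The original data are the points with $\mu=\pm1$. The
only nonlinear term in either inequality is $+\mu t$. Hence closedness follows
once this one product is weakly upper semicontinuous, and that is a consequence
of equilibrium and Plancherel's theorem. To recover a relaxed state we let $\mu$
oscillate between $\pm1$ at fixed $t$, with the same lamination direction
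throughout the body. The result lies exactly in $\setD$. Data convergence
tolerates a strongly vanishing error in the constraints, and one orthogonal
projection removes this error, boundary conditions included. Both arguments
apply directly to pairs with $y\ne z$, and no result of \cite{CMO18} is assumed.

The ingredients have a long history. Inequalities of the form \eqref{eq:intro}
are the confinement conditions in Visintin's weak formulation of the completed
relay in hysteresis, cf.~\cite{Vis94,Vis02}. The Fourier bound in
Lemma~\ref{le:fourier}, and the fact that layers attain it, underlie the
relaxation of the two-well energy by Khachaturyan \cite{Kha83} and Kohn
\cite{Koh91}; see \cite{MTL02,HM15} for related rate-independent models with a
phase fraction. Our localization of this bound is an elementary instance of the
compensated compactness of Murat and Tartar \cite{Mur78,Tar79}. Restoring a
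differential constraint by projection is a standard device in the theory of
$\mathcal A$-quasiconvexity \cite{FM99}. The formula for $\setDr$, the
lamination direction, and the use of orthogonality to obtain coercivity are
those of \cite{CMO18}. The contribution of this paper is to recognize the relay
inequalities in that formula and to reduce the theorem to the two arguments
just described.

Subsequent work has treated finite elasticity \cite{CMO20}, a linear law with
one outlier \cite{RS20}, and viscous fluids \cite{LSS23}. As pointed out in
\cite{CMO18}, the general theory of \cite{FM99} can replace the cut-off
constructions, but it leaves the hull to be computed. We are not aware of
another proof of the two-well theorem.

Section~\ref{sec:setting} fixes the notation, and Section~\ref{sec:twowell}
contains the theorem and its proof.

\section{Data-Driven elasticity}\label{sec:setting}

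\subsection{General setting}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded, connected, open Lipschitz set
with outer normal $\nu_\Omega$. Let $\Gamma_D\ne\emptyset$ and $\Gamma_N$ be
disjoint, relatively open subsets of $\partial\Omega$ that cover it up to an
$\mathcal H^{n-1}$-null set. The phase space is
\[
    Z=L^2(\Omega;\Sym)\times L^2(\Omega;\Sym).
\]
We fix a symmetric, positive definite linear map $\C$ of $\Sym$ and write
\[
    |\xi|_\C^2=\C\xi\cdot\xi,\qquad
    e(u)=\tfrac12(\nabla u+\nabla u^T),\qquad
    c\odot\nu=\tfrac12(c\otimes\nu+\nu\otimes c).
\]
The norm $\|\cdot\|$, the distance $d$ and orthogonality all refer to $L^2$. The
energy norm used in \cite{CMO18} is equivalent and gives the same topologies.

Given $f\in L^2(\Omega;\R^n)$, $g\in H^{1/2}(\partial\Omega;\R^n)$ and
$h\in H^{-1/2}(\partial\Omega;\R^n)$, the constraint set $\setE$ consists of the
pairs $(\eps,\sigma)\in Z$ such that, for some $u\in H^1(\Omega;\R^n)$,
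\begin{subequations}
\begin{align}
    \eps&=e(u)\ \text{ in }\Omega, & u&=g\ \text{ on }\Gamma_D,\\
    \operatorname{div}\sigma+f&=0\ \text{ in }\Omega, &
    \sigma\nu_\Omega&=h\ \text{ on }\Gamma_N. \label{eq:equil}
\end{align}
\end{subequations}
Let $V=\{v\in H^1(\Omega;\R^n): v=0\text{ on }\Gamma_D\}$. By Green's formula
for the normal trace, \eqref{eq:equil} means that
\begin{equation}\label{eq:weak}
    \int_\Omega\sigma\cdot e(v)\,dx=\int_\Omega f\cdot v\,dx+\langle h,v\rangle
    \qquad\text{for all }v\in V.
\end{equation}
Korn's inequality (cf., e.~g., \cite[Ch.~I, \S2]{OSY92}) states that
\begin{equation}\label{eq:korn}
    \|v\|_{H^1}\le C\|e(v)\|\qquad\text{for all }v\in V.
\end{equation}
Thus $M=\{e(v):v\in V\}$ is closed in $L^2$, and $e:V\to M$ is an isomorphism.
By the Riesz theorem in $M$, equation \eqref{eq:weak} has a solution, which is
unique up to an element of $M^\perp$. Therefore $\setE$ is nonempty, and
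\begin{equation}\label{eq:affine}
    \setE=z+\setE_0\quad\text{for every }z\in\setE,
    \qquad\text{where }\setE_0=M\times M^\perp.
\end{equation}
In particular, $\setE$ is weakly closed.

\subsection{Data convergence}

\begin{definition}[\cite{CMO18}]
The {\sl Data topology} $\Delta$ is the coarsest topology on $Z\times Z$ for
which $(y,z)\mapsto y$ and $(y,z)\mapsto z$ are continuous into the weak
topology of $Z$, and $(y,z)\mapsto y-z$ is continuous into the strong topology.
\end{definition}

A sequence $(y_k,z_k)$ thus converges to $(y,z)$ if and only if
\[
    y_k\weakto y,\qquad z_k\weakto z,\qquad y_k-z_k\to y-z.
\]
Since $Z$ is a separable Hilbert space, its weak topology is metrizable on
bounded sets, and hence so is $\Delta$. The Kuratowski limit $K(\Delta){-}\lim$
of a sequence of sets is defined by $\Gamma$-convergence of their indicator
functions. For a constant sequence it is the $\Delta$-closure.

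\section{Relaxation of the two-well problem}\label{sec:twowell}

\subsection{The relaxed material data set}

Let $b\in\Sym$. The stress-strain law of the energy
$\frac12\min\{|\eps-b|_\C^2,|\eps+b|_\C^2\}$ is the local data set
$\setD_\loc=\setD_\loc^+\cup\setD_\loc^-$, where
\begin{equation}\label{eq:Dloc}
    \setD_\loc^\pm=\{(\C^{-1}\sigma\pm b,\sigma):\ \sigma\in\Sym,\
    \C b\cdot b\pm\sigma\cdot b\ge0\}.
\end{equation}
We set
\begin{equation}\label{eq:alpha}
    \alpha_-=\min\{|c\odot\nu-b|_\C^2:\ c\in\R^n,\ \nu\in S^{n-1}\},
    \qquad \kappa=\C b\cdot b-\alpha_-.
\end{equation}
The minimum is attained because $|c\odot\nu|^2\ge|c|^2/2$. The relaxed local
data set is
\begin{equation}\label{eq:Dbar}
\begin{split}
    \setDr_\loc=\setD_\loc\cup\{(\C^{-1}\sigma+\mu b,\sigma):\
    &\sigma\in\Sym,\ \mu\in(-1,1),\\
    &|\sigma\cdot b+\alpha_-\mu|\le\kappa\}.
\end{split}
\end{equation}
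We denote by $\setD$ and $\setDr$ the sets of fields in $Z$ that take values
almost everywhere in $\setD_\loc$ and in $\setDr_\loc$, respectively.

\begin{theorem}[Conti, M\"uller and Ortiz \cite{CMO18}]\label{th:main}
In the setting above,
\[
    \setDr\times\setE=K(\Delta){-}\lim_{k\to\infty}\setD\times\setE.
\]
The identity also holds sequentially: $\setDr\times\setE$ is both the
$\Delta$-closure of $\setD\times\setE$ and the set of $\Delta$-limits of
sequences in $\setD\times\setE$.
\end{theorem}

\begin{proof}
If $b=0$, then $\setDr=\setD$ is a closed linear subspace. The set
$\setD\times\setE$ is then weakly closed, hence $\Delta$-closed. For $b\ne0$,
Theorems~\ref{th:upper} and~\ref{th:lower} below identify the closure, and
Lemma~\ref{le:seq} provides the sequences.
\end{proof}

From now on $b\ne0$. Both local data sets lie in the linear space
\[
    L=\{(\C^{-1}\sigma+\mu b,\sigma):\ \sigma\in\Sym,\ \mu\in\R\},
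\]
on which
\begin{equation}\label{eq:coord}
    \mu\qquad\text{and}\qquad t=\sigma\cdot b+\alpha_-\mu
\end{equation}
are well-defined linear functions. We call them the {\sl coordinates} of a point
of $L$, or of an $L$-valued field. If $\mu=\pm1$, then
$\kappa\pm t=\C b\cdot b\pm\sigma\cdot b$. Therefore, as subsets of $L$,
\begin{equation}\label{eq:pieces}
    \setD_\loc^\pm=\{\mu=\pm1,\ \kappa\pm t\ge0\},\qquad
    \setDr_\loc\setminus\setD_\loc=\{|\mu|<1,\ |t|\le\kappa\},
\end{equation}
cf.~Fig.~\ref{fi:relay}. Checking the cases $\mu=1$, $\mu=-1$ and $|\mu|<1$ in
turn, we find
\begin{equation}\label{eq:relay}
    \setDr_\loc=\{|\mu|\le1,\ \ (1+\mu)(\kappa+t)\ge0,\ \
    (1-\mu)(\kappa-t)\ge0\}.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}
\fill[gray!20] (-1.6,-1) rectangle (1.6,1);
\draw[->] (-4.5,0) -- (4.5,0) node[below] {$t$};
\draw[->] (0,-1.5) -- (0,1.7) node[right] {$\mu$};
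\draw[very thick] (-1.6,1) -- (4.2,1) node[above left] {$\setD_\loc^+$};
\draw[very thick] (1.6,-1) -- (-4.2,-1) node[below right] {$\setD_\loc^-$};
\draw[dashed] (-1.6,-1) -- (-1.6,1);
\draw[dashed] (1.6,-1) -- (1.6,1);
\node[below right] at (1.6,0) {$\kappa$};
\node[above left] at (-1.6,0) {$-\kappa$};
\draw[<->,thick] (0.8,-0.95) -- (0.8,0.95);
\end{tikzpicture}
\caption{The data (solid half-lines, $\mu=\pm1$) and the rectangle added by
relaxation. The arrow shows the oscillation used in the recovery sequence.}
\label{fi:relay}
\end{figure}

\begin{remark}[General wells]
As observed in \cite{CMO18}, other pairs of wells differ from this one by a
translation. For $b_1\ne b_2$ and $\gamma\in\R$, the energy
$\min\{\frac12|\eps-b_1|_\C^2,\frac12|\eps-b_2|_\C^2+\gamma\}$ has the local data
set $\setD_\loc+y_0$, where
\[
    b=\frac{b_2-b_1}2,\qquad
    y_0=\Big(\frac{b_1+b_2}2+\theta b,\ \theta\,\C b\Big),\qquad
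    \theta=\frac{\gamma}{2\,\C b\cdot b}.
\]
The map $(y,z)\mapsto(y+y_0,z)$ is a $\Delta$-homeomorphism, so the relaxation
is $(\setDr+y_0)\times\setE$.
\end{remark}

We first check that sequences suffice to describe closures.

\begin{lemma}\label{le:seq}
Let $A\subset\setDr\times\setE$. Every point of the $\Delta$-closure of $A$ is
the $\Delta$-limit of a sequence in $A$.
\end{lemma}

\begin{proof}
Let $T(\eps,\sigma)=\eps-\C^{-1}\sigma$. For $(\eps,\sigma)\in\setE_0$ the two
components are orthogonal, so that
\[
    \int_\Omega|T(\eps,\sigma)|_\C^2\,dx
    =\int_\Omega(\C\eps\cdot\eps+\C^{-1}\sigma\cdot\sigma)\,dx.
\]
By \eqref{eq:affine}, this gives $\|z\|\le C(1+\|Tz\|)$ on $\setE$. For
$y\in\setDr$ we have $|Ty|\le|b|$ almost everywhere. Writing $Tz=Ty-T(y-z)$, we
obtain
\[
    \|y\|+\|z\|\le C(1+\|y-z\|)\qquad\text{on }\setDr\times\setE.
\]
The $\Delta$-open sets $\{\|y-z\|<R\}$, which cover $Z\times Z$, thus meet $A$
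in bounded sets. Hence each point of the closure of $A$ lies in the closure of a
bounded subset of $A$, and metrizability yields the sequence.
\end{proof}

\subsection{Approximation by laminates}

Fix a minimizer $(c,\nu)$ in \eqref{eq:alpha}, and set
\[
    \hat z=(\hat\eps,\hat\sigma)=\big(c\odot\nu,\ \C(c\odot\nu-b)\big)\in L.
\]
Minimality with respect to $c$ gives $\hat\sigma\nu=0$. It follows that
$\hat\sigma\cdot\hat\eps=0$ and
$\alpha_-=\hat\sigma\cdot(\hat\eps-b)=-\hat\sigma\cdot b$. Consequently,
\begin{equation}\label{eq:zhat}
    \hat z\text{ has the coordinates }\mu=1,\ t=0.
\end{equation}
Oscillations along $\hat z$ satisfy the homogeneous constraints asymptotically,
whatever their amplitude.

\begin{lemma}\label{le:laminate}
Let $p\in L^\infty(\R)$ be $1$-periodic with mean zero, let
$p_k(x)=p(kx\cdot\nu)$, and let $\psi\in L^2(\Omega)$. Then
\[
    \psi p_k\hat z\weakto0\ \text{ in }Z
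    \qquad\text{and}\qquad d(\psi p_k\hat z,\setE_0)\to0.
\]
\end{lemma}

\begin{proof}
Let $P$ be a primitive of $p$, which is bounded and Lipschitz, and set
$P_k(x)=P(kx\cdot\nu)/k$. Then $\nabla P_k=p_k\nu$ and $|P_k|\le C/k$. The
bounded sequence $p_k=\partial_\nu P_k$ tends to zero in distributions, hence
weakly-$*$ in $L^\infty$. This proves the first assertion.

Since $\|\psi p_k\|\le\|p\|_{L^\infty}\|\psi\|$ for all $k$, it suffices by
density to prove the second assertion for $\psi\in C_c^\infty(\Omega)$. In that
case $\psi P_kc\in V$ and
\[
    e(\psi P_kc)=\psi p_k\hat\eps+P_k\,c\odot\nabla\psi,
\]
so that $d(\psi p_k\hat\eps,M)\le C/k$. The field $p_k\hat\sigma$ is
divergence-free in distributions, because it depends only on $x\cdot\nu$ and
$\hat\sigma\nu=0$. Given $v\in V$, we test with $\psi v\in H^1_0(\Omega;\R^n)$
and then integrate by parts:
\[
    \int_\Omega\psi p_k\hat\sigma\cdot e(v)\,dx
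    =-\int_\Omega p_k\,v\cdot\hat\sigma\nabla\psi\,dx
    =\int_\Omega P_k\,\partial_\nu(v\cdot\hat\sigma\nabla\psi)\,dx.
\]
By \eqref{eq:korn}, the last integral is at most $C\|e(v)\|/k$, with $C$
independent of $v$ and $k$. The projection of $\psi p_k\hat\sigma$ onto $M$
therefore has norm at most $C/k$, that is,
$d(\psi p_k\hat\sigma,M^\perp)\le C/k$.
\end{proof}

\begin{theorem}\label{th:upper}
Every $(y,z)\in\setDr\times\setE$ lies in the $\Delta$-closure of
$\setD\times\setE$.
\end{theorem}

\begin{proof}
Let $\mu$, $t$ be the coordinates of $y$. Where $|\mu|<1$ we have
$|t|\le\kappa$. At such points, \eqref{eq:pieces} and \eqref{eq:zhat} show that
\begin{equation}\label{eq:slide}
    y+(\lambda-\mu)\hat z\in
    \begin{cases}
        \setDr_\loc&\text{for }\lambda\in[-1,1],\\
        \setD_\loc&\text{for }\lambda=\pm1.
    \end{cases}
\end{equation}

a) {\sl Rounding}. For integers $j\ge1$, the function
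$\mu^j=\lfloor j\mu\rfloor/j$ takes finitely many values in $[-1,1]$ and equals
$\mu$ where $|\mu|=1$. By \eqref{eq:slide}, the fields $y+(\mu^j-\mu)\hat z$
belong to $\setDr$, and they converge strongly to $y$. Since a $\Delta$-closed
set is strongly closed, we may assume that $\mu$ takes finitely many values.

b) {\sl Lamination}. Let $\lambda_1,\dots,\lambda_N$ be the values of $\mu$ in
$(-1,1)$, and let $\psi_i$ be the characteristic function of
$\{\mu=\lambda_i\}$. Let $p^i$ be the $1$-periodic function equal to
$1-\lambda_i$ on $[0,\frac{1+\lambda_i}2)$ and to $-1-\lambda_i$ on
$[\frac{1+\lambda_i}2,1)$. It has mean zero. With $\Pi$ the orthogonal
projection of $Z$ onto $\setE_0$, we define
\[
    w_k(x)=\sum_{i=1}^N\psi_i(x)\,p^i(kx\cdot\nu)\,\hat z,\qquad
    y_k=y+w_k,\qquad z_k=z+\Pi w_k.
\]
Then $y_k=y\in\setD_\loc$ where $|\mu|=1$, and $y_k\in\setD_\loc$ elsewhere by
\eqref{eq:slide}. By \eqref{eq:affine}, $z_k\in\setE$.
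Lemma~\ref{le:laminate} gives $w_k\weakto0$ and $w_k-\Pi w_k\to0$. Hence
$y_k\weakto y$, $z_k\weakto z$ and $y_k-z_k\to y-z$.
\end{proof}

\subsection{Closedness under Data convergence}

It remains to exclude any further limits.

\begin{theorem}\label{th:lower}
The set $\setDr\times\setE$ is $\Delta$-closed.
\end{theorem}

The constant $\alpha_-$ enters through the following classical bound,
cf.~\cite{Kha83,Koh91}.

\begin{lemma}\label{le:fourier}
For all $v\in H^1_0(\Omega;\R^n)$ and $m\in L^2(\Omega)$,
\[
    \int_\Omega|e(v)-mb|_\C^2\,dx\ge\alpha_-\int_\Omega m^2\,dx.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:alpha} and homogeneity,
\[
    |a\odot\xi-rb|_\C^2\ge\alpha_-r^2
    \qquad\text{for all }a,\xi\in\R^n,\ r\in\R.
\]
Extend $v$ and $m$ by zero to $\R^n$. The Fourier transform of $e(v)-mb$ at
$\xi$ is $(i\mathcal Fv(\xi))\odot\xi-\mathcal Fm(\xi)\,b$. We apply the
inequality to its real and imaginary parts, add, and integrate over $\xi$.
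Plancherel's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemma~\ref{le:seq}, it suffices to consider a sequence
$(y_k,z_k)\in\setDr\times\setE$ with $\Delta$-limit $(y,z)$. The set $\setE$ is
weakly closed, and so is the closed convex set of $L$-valued fields with
$|\mu|\le1$. Hence $z\in\setE$, and $y$ is $L$-valued with coordinates $\mu$,
$t$ such that $|\mu|\le1$. The coordinates $\mu_k$, $t_k$ of $y_k$ converge to
$\mu$, $t$ weakly in $L^2$. We have to pass to the limit in the two quadratic
inequalities in \eqref{eq:relay}. Fix $\varphi\in C_c^\infty(\Omega)$ and set
$m_k=\mu_k-\mu$.

a) {\sl The product $\mu t$}. We claim that
\begin{equation}\label{eq:key}
    \limsup_{k\to\infty}\int_\Omega\varphi^2\,m_k\,(t_k-t)\,dx\le0.
\end{equation}
Write
\[
    y_k-y=(\eta_k,s_k),\qquad z_k-z=(e(v_k),\tau_k),
\]
where $\eta_k=\C^{-1}s_k+m_kb$, $v_k\in V$ and $\tau_k\in M^\perp$. These
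sequences are bounded in $L^2$, and Data convergence gives $\eta_k-e(v_k)\to0$
and $s_k-\tau_k\to0$ in $L^2$. By \eqref{eq:korn}, $v_k\weakto0$ in $H^1$, so
that $v_k\to0$ in $L^2$ by Rellich's theorem. Since
$e(\psi v_k)=\psi e(v_k)+v_k\odot\nabla\psi$, it follows that
\begin{equation}\label{eq:cutoff}
    \psi\eta_k-e(\psi v_k)\to0\ \text{ in }L^2,
    \qquad\text{for }\psi=\varphi\text{ and }\psi=\varphi^2.
\end{equation}
From $t_k-t=s_k\cdot b+\alpha_-m_k$ and $s_k=\C(\eta_k-m_kb)$ we obtain the
pointwise identity
\[
    m_k(t_k-t)=s_k\cdot\eta_k-\big(|\eta_k-m_kb|_\C^2-\alpha_-m_k^2\big).
\]
We multiply by $\varphi^2$, integrate, and use \eqref{eq:cutoff}:
\[
\begin{split}
    \int_\Omega\varphi^2m_k(t_k-t)\,dx
    ={}&\int_\Omega\tau_k\cdot e(\varphi^2v_k)\,dx+o(1)\\
    &-\int_\Omega\Big(|e(\varphi v_k)-\varphi m_kb|_\C^2
    -\alpha_-(\varphi m_k)^2\Big)\,dx.
\end{split}
\]
The first integral on the right vanishes because $\tau_k\in M^\perp$. The second
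is nonnegative by Lemma~\ref{le:fourier}. This proves \eqref{eq:key}.

b) {\sl Passage to the limit}. Taking the upper or the lower sign throughout, we
have, by \eqref{eq:relay},
\[
\begin{split}
    0\le(1\pm\mu_k)(\kappa\pm t_k)
    ={}&(1\pm\mu)(\kappa\pm t)+m_k(t_k-t)\\
    &\pm(1\pm\mu)(t_k-t)\pm(\kappa\pm t)\,m_k.
\end{split}
\]
We multiply by $\varphi^2$ and integrate. The terms in the second line tend to
zero by weak convergence, and \eqref{eq:key} yields
\[
    \int_\Omega\varphi^2\,(1\pm\mu)(\kappa\pm t)\,dx\ge0.
\]
Letting $\varphi^2$ run through translates of an approximate identity, we
conclude that $(1\pm\mu)(\kappa\pm t)\ge0$ almost everywhere. By
\eqref{eq:relay}, $y\in\setDr$.
\end{proof}

\begin{thebibliography}{CMO20}

\bibitem[CMO18]{CMO18}
S.~Conti, S.~M\"uller, and M.~Ortiz.
Data-driven problems in elasticity.
{\em Arch. Ration. Mech. Anal.}, 229:79--123, 2018. arXiv:1708.02880.

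\bibitem[CMO20]{CMO20}
S.~Conti, S.~M\"uller, and M.~Ortiz.
Data-driven finite elasticity.
{\em Arch. Ration. Mech. Anal.}, 237:1--33, 2020. arXiv:1912.02978.

\bibitem[FM99]{FM99}
I.~Fonseca and S.~M\"uller.
$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures.
{\em SIAM J. Math. Anal.}, 30:1355--1390, 1999.

\bibitem[HM15]{HM15}
S.~Heinz and A.~Mielke.
Existence, numerical convergence, and evolutionary relaxation for a
rate-independent phase-transformation model.
WIAS Preprint 2163, 2015.

\bibitem[Kha83]{Kha83}
A.~G. Khachaturyan.
{\em Theory of Structural Transformations in Solids}.
Wiley, New York, 1983.

\bibitem[KO16]{KO16}
T.~Kirchdoerfer and M.~Ortiz.
Data-driven computational mechanics.
{\em Comput. Methods Appl. Mech. Engrg.}, 304:81--101, 2016.

\bibitem[Koh91]{Koh91}
R.~V. Kohn.
The relaxation of a double-well energy.
{\em Contin. Mech. Thermodyn.}, 3:193--236, 1991.

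\bibitem[LSS23]{LSS23}
C.~Lienstromberg, S.~Schiffer, and R.~Schubert.
A data-driven approach to viscous fluid mechanics: the stationary case.
{\em Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2207.00324.

\bibitem[MTL02]{MTL02}
A.~Mielke, F.~Theil, and V.~I. Levitas.
A variational formulation of rate-independent phase transformations using an
extremum principle.
{\em Arch. Ration. Mech. Anal.}, 162:137--177, 2002.

\bibitem[Mur78]{Mur78}
F.~Murat.
Compacit\'e par compensation.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:489--507, 1978.

\bibitem[OSY92]{OSY92}
O.~A. Oleinik, A.~S. Shamaev, and G.~A. Yosifian.
{\em Mathematical Problems in Elasticity and Homogenization}.
North-Holland, Amsterdam, 1992.

\bibitem[RS20]{RS20}
M.~R\"oger and B.~Schweizer.
Relaxation analysis in a data driven problem with a single outlier.
{\em Calc. Var. Partial Differential Equations}, 59, 2020.

\bibitem[Tar79]{Tar79}
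L.~Tartar.
Compensated compactness and applications to partial differential equations.
In {\em Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV},
pages 136--212. Pitman, Boston, 1979.

\bibitem[Vis94]{Vis94}
A.~Visintin.
{\em Differential Models of Hysteresis}.
Springer, Berlin, 1994.

\bibitem[Vis02]{Vis02}
A.~Visintin.
Quasilinear hyperbolic equations with hysteresis.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 19:451--476, 2002.

\end{thebibliography}

\end{document}
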